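\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Periodic Compositions of Entire Functions and the Wilson Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D05; Secondary 30D20, 30D35, 39B32}
\keywords{Periodic entire function, composition, Wilson divided-difference operator, Poisson-Jensen formula, Wronskian}

\begin{abstract}
A composition of two entire functions can be periodic although neither factor is. The basic example is $\cos(2\pi\sqrt{x})$, an element of the kernel of a Wilson divided-difference operator, composed with $x=z^2$. We determine all pairs of entire functions $f,g$ for which $f\circ g$ is periodic, with no restriction on their growth. Some multiple of the period always acts on the values of $g$ as the identity, as a translation, or as a Wilson shift. This settles a problem that goes back to work of A. and C. R\'enyi, Baker and Gross in the 1960s. It follows that an entire function with a periodic iterate is itself periodic. The main step is to show that the entire solutions $g$ of any equation $f\circ g=F$ span a space whose dimension is bounded by an absolute constant.
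\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ and $g$ be non-constant entire functions. There are two evident reasons why $f\circ g$ may be periodic: $g$ is periodic, or $g(z+1)=g(z)+c$ and $c$ is a period of $f$. A third reason comes from the Wilson divided-difference operator
\[
(\mathcal{D}_{\mathrm{W},c}f)(x):=\frac{f(x^+)-f(x^-)}{x^+-x^-},\qquad x^{\pm}:=\Big(\sqrt{x}\pm\frac c2\Big)^2 .
\]
Its kernel consists of those $f$ for which $f(w^2)$ has period $c$. Thus
\[
f(x)=\cos(2\pi\sqrt{x})\qquad\mbox{and}\qquad g(z)=(z+\sin 2\pi z)^2
\]
are non-periodic functions whose composition has period $1$. The problem is whether there is any fourth reason.

A. and C. R\'enyi \cite{RR} dealt with the case in which one factor is a polynomial. If $f\circ g$ is periodic and $f$ is a polynomial, then $g$ is periodic. If $g$ is a polynomial, then its degree is at most two; see also Baker \cite{Baker}. Further cases were treated under growth restrictions by Baker \cite{Baker}, Gross \cite{Gross} and Hal\'asz \cite{Halasz}, while Fuchs and Gross \cite{FG} considered meromorphic $f$ and polynomial $g$. The general question is in Eremenko's collection of unsolved problems \cite{Er}. As we recall it, that note also reports an announcement of such a classification by Gaida, for which we know of no published proof. These historical attributions are made from memory. Of the results just listed, we use only the one on polynomial $g$.

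We prove that there is no fourth reason (Theorem~\ref{Main}). This also answers the old question whether the periodicity of $f\circ f$ forces that of $f$ (Corollary~\ref{Iterates}).

The viewpoint of variable shifts is taken from Cheng and Chiang's Nevanlinna theory of the Wilson operator \cite{CC}, which builds on \cite{CF} and \cite{HK}. They view the two-valued map $x\mapsto x^+$ as a small variable displacement, follow it more than once around the origin, and bound its effect on the logarithm of a function by the Poisson-Jensen formula. In our problem the displacement is unknown. The identity $f(g(z+n))=f(g(z))$ says that $f$ is invariant under the many-valued maps $g(z)\mapsto g(z+n)$. We apply the Poisson-Jensen formula to the displacements themselves, and compare each one with what it becomes after a turn around the origin. The displacements turn out to be so rigid that the Wronskian of many translates of $g$ has to vanish.

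Several other ideas are borrowed. Comparing the factors of a composition through the maximum modulus is due to P\'olya \cite{Polya}, and the use of subharmonic limits in value distribution follows Eremenko and Sodin \cite{ES}. Commutators of maps near the identity are a classical tool, see Ghys \cite{Ghys}. Lemma~\ref{Flow} is a form of the familiar approximate embedding of such a map in a flow. The reduction to a common right factor is in the spirit of Eremenko and Rubel \cite{ER}.

The plan is the following. In \S\ref{sec:Shifts} we define shifts and derive three of their properties from the maximum principle. The main results are stated in \S\ref{sec:Main}. In \S\ref{sec:Log} we study shifts on long rectangles, and in \S\ref{sec:Rect} we show that such rectangles exist. The proofs are completed in \S\ref{sec:Proofs}.

The following conventions apply throughout.
\begin{enumerate}[(i)]
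\item $D(a;r)$ is the open disk with center $a$ and radius $r$. We write $\zeta=x+iy$ from \S\ref{sec:Log} on, and $\partial=\frac12(\partial_x-i\partial_y)$.
\item From \S\ref{sec:Log} on we work with sequences of objects attached to a sequence $T\to\infty$. The index is suppressed, statements hold for large $T$, and we pass to subsequences freely.
\item A quantity is \textit{exponentially small} if it is $O(e^{-aT})$ for some $a>0$, called its \textit{rate}. The symbol $\mathbf{e}$ stands for any such quantity.
\end{enumerate}

\section{Shifts of a Holomorphic Function}
\label{sec:Shifts}

\begin{definition}
Let $\F$ be a non-constant holomorphic function. A \textbf{\textit{shift}} of $\F$ on a domain is a holomorphic function $\psi$ on that domain with $\F\circ\psi=\F$. Its \textbf{\textit{displacement}} is $\psi(\zeta)-\zeta$.
\end{definition}

Compositions and local inverses of shifts are shifts. If $|\psi'-1|\le\varepsilon\le\frac12$ on a convex set, then $\psi$ is univalent there and $\psi(\zeta_1)-\psi(\zeta_2)=(\zeta_1-\zeta_2)(1+O(\varepsilon))$. We use this without comment when we compute displacements.

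\begin{lemma}
\label{MaxMod}
Let $f$ be a non-constant entire function, $R\ne0$, and $\F(\zeta)=f(Re^\zeta)$. If $f(\phi(\zeta))=\F(\zeta)$ on a vertical segment of length $2\pi$, then $|\phi(\zeta)|\ge|Re^\zeta|$ at some point of the segment. In particular, the displacement of a shift of $\F$ has non-negative real part somewhere on every such segment.
\end{lemma}
\begin{proof}
Take a point of the segment at which $|\F|$ is largest, and recall that the maximum modulus of $f$ is strictly increasing.
\end{proof}

\begin{lemma}
\label{Parallel}
\textup{(Shifts are parallel)}
Let $\F$ be non-constant and holomorphic in $D(0;20\rho)$. Let $\psi_1,\psi_2$ be shifts of $\F$ on $D(0;10\rho)$ such that $|\psi_j(\zeta)-\zeta-a_j|\le\varepsilon|a_j|$, where $0<|a_j|\le\rho$. Then $|\sin\arg(a_1/a_2)|\le2\varepsilon$.
\end{lemma}
\begin{proof}
Suppose not, so that $\varepsilon<\frac12$. Define a norm by $\|sa_1/|a_1|+ta_2/|a_2|\|:=|s|+|t|$ for real $s,t$. Then $|v|\le\|v\|\le2|v|/|\sin\arg(a_1/a_2)|$, so $\psi_j(\zeta)-\zeta-a_j$ has norm less than $|a_j|$.

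Let $\|\zeta\|=2\rho$. One coordinate of $\zeta$, say the first, has modulus at least $\rho$. By Rouch\'e's theorem $\zeta$ has a $\psi_1$-preimage in $D(\zeta;2\rho)$. This preimage and $\psi_1(\zeta)$ differ from $\zeta-a_1$ and $\zeta+a_1$ by vectors of norm less than $|a_1|$, so one of them has norm less than $2\rho$. Thus every value of $\F$ on the boundary of the ball $\|\zeta\|\le2\rho$ is also taken inside, contrary to the maximum principle.
\end{proof}

\begin{lemma}
\label{Comm}
\textup{(Commutator lemma)}
There is an absolute constant $L\ge2$ with the following property. Let $\psi_1,\psi_2$ be shifts of a non-constant entire function on $D(\zeta_0;2L\delta)$, with displacements of modulus at most $\delta$, and let $X:=\psi_1\circ\psi_2-\psi_2\circ\psi_1$. Then
\begin{equation}
\label{Doubling}
\sup_{D(\zeta_0;L\delta)}|X|\ge2|X(\zeta_0)|.
\end{equation}
Consequently, if $\delta$ is small and the hypotheses hold on $D(\zeta_0;1)$, then $X(\zeta_0)=O(2^{-1/(L\delta)})$.
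\end{lemma}
\begin{proof}
Suppose that \eqref{Doubling} fails for a sequence $L\to\infty$, and normalize $\zeta_0=0$, $\delta=1$. All limits below are locally uniform in $\C$. Cauchy's estimate gives $\psi_j'\to1$, $X(0)\to0$ and $X/X(0)\to1$. Define a shift $\chi$ by $\psi_1\circ\psi_2=\chi\circ\psi_2\circ\psi_1$. Its displacement $Y$ satisfies $Y/X(0)\to1$. Put
\[
w(\zeta):=\int_0^\zeta\frac{dt}{Y(t)},\qquad b_j:=w\circ\psi_j-w .
\]
Then $X(0)w\to\zeta$, so $w$ is a coordinate on any given disk. Moreover
\[
w\circ\chi-w=1+o(|X(0)|),\qquad b_j=O(1/|X(0)|),\qquad \frac{db_j}{dw}=\frac{\psi_j'\,Y}{Y\circ\psi_j}-1\to0 .
\]

We claim that eventually $|\im b_j|\le1$ on any given disk. Otherwise take a point $\zeta_1$ where this fails, let $n$ be an integer nearest to $\re b_j(\zeta_1)$, and put $a:=b_j(\zeta_1)-n$. Since $n=O(1/|X(0)|)$, the shift $\chi^{-n}$ is $w\mapsto w-n+o(1)$. Hence $\chi^{-n}\circ\psi_j$ is $w\mapsto w+a(1+o(1))$ on $D(w(\zeta_1);10|a|)$, whereas $\chi$ is $w\mapsto w+1+o(1)$. As $|\re a|\le\frac12$ and $|\im a|>1$, this contradicts Lemma~\ref{Parallel}.

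The claim implies that $db_j/d\zeta\to0$. We reach the contradiction
\begin{align*}
1+o(1)&=w(\psi_1(\psi_2(0)))-w(\psi_2(\psi_1(0)))\\
&=[b_1(\psi_2(0))-b_1(0)]-[b_2(\psi_1(0))-b_2(0)]\to0 .
\end{align*}
The last assertion follows by applying \eqref{Doubling} $\lfloor1/(L\delta)\rfloor-2$ times, since $|X|\le4\delta$.
\end{proof}

\section{Main Results}
\label{sec:Main}

Our first result does not involve periodicity.

\begin{theorem}
\label{Span}
\textup{(Linear dependence of right factors)}
There is an absolute constant $K$ such that, whenever $f,g_0,\ldots,g_K$ are non-constant entire functions with $f\circ g_0=\cdots=f\circ g_K$, the functions $g_0,\ldots,g_K$ are linearly dependent over $\C$.
\end{theorem}

Applied to the translates of one function, it leads to the classification.

\begin{theorem}
\label{Main}
\textup{(Periodic compositions)}
Let $f$ and $g$ be non-constant entire functions such that $f\circ g$ has period $1$. Then there is a positive integer $m$ for which one of the following holds:
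\begin{enumerate}[(i)]
\item $g(z+m)=g(z)$;
\item $g(z+m)=g(z)+c$, where $c\ne0$ is a period of $f$;
\item $g=h^2+b$, where $b\in\C$, $h$ is entire, $h(z+m)=h(z)+c$ with $c\ne0$, and $f(w^2+b)$ has period $c$, that is, $f(\cdot+b)\in\ker\mathcal{D}_{\mathrm{W},c}$.
\end{enumerate}
Conversely, in each of these cases $f\circ g$ has period $m$.
\end{theorem}

\begin{corollary}
\label{Iterates}
\textup{(Periodic iterates)}
If some iterate $f\circ\cdots\circ f$ of an entire function $f$ is a periodic function, then $f$ is periodic.
\end{corollary}

\section{Logarithmic Differences of Shifts}
\label{sec:Log}

\subsection{Three lemmas}

The first lemma resembles the pointwise estimate in \cite[\S7]{CC}.

\begin{lemma}
\label{PJ}
Fix $\varrho\ge1$ and $a>0$, and let $S$ be large. For $j=1,2$ let $Y_j$ be holomorphic in $D(0;4\varrho)$, with $|Y_j|\le1$ and $\sup_{D(0;\varrho)}|Y_j|\ge e^{-S}$. Then the following hold in $D(0;2\varrho)$, outside disks whose radii have sum $O(S^{-2})$.
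\begin{enumerate}[(i)]
\item We have $\ln|Y_j|\ge-O(S\ln S)$, and $Y_j'/Y_j=O(S^4)$ within distance $S^{-3}/2$ of the point considered.
\item If $Y_1,Y_2$ are displacements of shifts of the same non-constant entire function, and $|Y_j|\le e^{-aS}$ in $D(0;4\varrho)$, then
\[
\Big|\sin\arg\frac{Y_1}{Y_2}\Big|\le e^{-aS/2}\qquad\mbox{and}\qquad\Big|\frac{Y_1'}{Y_1}-\frac{Y_2'}{Y_2}\Big|\le e^{-aS/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the Poisson-Jensen formula, $Y_j$ has $O(S)$ zeros $a_\nu$ in $D(0;3\varrho)$, and in $D(0;\frac52\varrho)$ we have
\begin{equation}
\label{PJformula}
\ln|Y_j(\zeta)|=\sum_\nu\ln|\zeta-a_\nu|+O(S),\qquad \frac{Y_j'(\zeta)}{Y_j(\zeta)}=\sum_\nu\frac1{\zeta-a_\nu}+O(S).
\end{equation}
Removing the disks $D(a_\nu;S^{-3})$ gives (i).

For (ii), let $\zeta$ lie outside these disks. By (i), Lemma~\ref{Parallel} applies around each point of $D(\zeta;S^{-3}/4)$, with $\rho=e^{-aS}$ and $\varepsilon=O(S^4e^{-aS})$. So on this disk the harmonic function $\arg(Y_1/Y_2)$ is within $O(\varepsilon)$ of one multiple of $\pi$. Its gradient at $\zeta$ is therefore $O(S^3\varepsilon)$.
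\end{proof}

\begin{lemma}
\label{Laurent}
Let $\phi$ be holomorphic on the rectangle $|x|\le\Lambda$, $y_0\le y\le y_0+2\pi$. Suppose that $|\phi|\le M$ on the vertical sides and $|\phi(\zeta+2\pi i)-\phi(\zeta)|\le\varepsilon$ on the lower side. Then there are constants with $|c_n|\le Me^{-|n|\Lambda}$ such that
\[
\phi(\zeta)=\sum_{n\in\Z}c_ne^{n\zeta}+O(\varepsilon\Lambda)
\]
at all interior points whose distance from the horizontal sides is at least $\frac12$.
\end{lemma}
\begin{proof}
Integrate $\phi(t)/(1-e^{\zeta-t})$ over the boundary. The two horizontal sides together contribute $O(\varepsilon\Lambda)$. On the vertical sides, expand the kernel in a geometric series.
\end{proof}

\begin{lemma}
\label{Flow}
Let $\chi_j$ be finitely many shifts of a non-constant entire function on $D(0;2)$, with exponentially small displacements. Let $\chi$ be one of them and $Y$ its displacement. Suppose that $|\zeta_1|\le\frac12$, $T^{-5}\le\rho\le\frac12$, $|Y(\zeta_1)|\ge e^{-T^2}$, and $|Y/Y(\zeta_1)-1|\le\frac1{10}$ on $D(\zeta_1;\rho)$. Then for every $M>0$ there is a coordinate $w$ on $D(\zeta_1;\rho/2)$ with $w(\zeta_1)=0$ and $w'=(1+\mathbf{e})Y(\zeta_1)/Y$, such that
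\[
w\circ\chi_j=w+b_j+O(e^{-MT})\quad\mbox{on }D(\zeta_1;\rho/4),\qquad\mbox{where } b_j:=w(\chi_j(\zeta_1)).
\]
\end{lemma}
\begin{proof}
Put $\varepsilon:=Y(\zeta_1)$. Suppose that in some coordinate $\chi$ is $w\mapsto w+\varepsilon(1+E(w))$ with $|E|\le\frac1{10}$. In the coordinate $\int_0^wdt/(1+E(t))$ it has the same form, with $E$ replaced by $O(|\varepsilon|\sup|E'|)$. By Cauchy's estimate, this multiplies $\sup|E|$ by the exponentially small factor $O(|\varepsilon|/\rho)$, on a slightly smaller disk. Starting from $w=\zeta-\zeta_1$, we reach $E=O(e^{-MT})$ in a bounded number of steps.

Write $\chi_j$ as $w\mapsto w+B_j(w)$. By Lemma~\ref{Comm}, $\chi_j\circ\chi-\chi\circ\chi_j=O(\exp(-e^{aT}))$ for some $a>0$. Hence $B_j(w+\varepsilon)-B_j(w)=O(|\varepsilon|e^{-MT})$, and so $|B_j'|\le O(e^{-MT})+|\varepsilon|\sup|B_j''|$. Combining this with Cauchy's estimate a bounded number of times gives $B_j'=O(e^{-MT})$.
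\end{proof}

\subsection{Shifts on a long rectangle}

Fix $\eta,\lambda>0$ and a finite set $J$. Let $f$ be a non-constant entire function and $\F(\zeta)=f(Re^\zeta)$, where $R\neq0$ varies with $T$. Put
\[
Q:=\{\zeta:\ |x|\le5\lambda T,\ |y|\le1000L\}.
\]
In this subsection $\psi_j$, $j\in J$, are shifts of $\F$ on $Q$ such that
\begin{equation}
\label{NearRot}
|\psi_j(\zeta)-\ze-i\theta_j|\le e^{-\eta T}\quad\mbox{on }Q,\qquad\mbox{where }\theta_j\in[-\pi,\pi].
\end{equation}
The effect of one turn around the origin is measured by
\[
X_j(\zeta):=\psi_j(\zeta+2\pi i)-\psi_j(\zeta)-2\pi i .
\]

\begin{proposition}
\label{Dichotomy}
For each $N\ge2$ there are $q$ and $a>0$, depending only on $\eta,\lambda,N$, such that along a subsequence one of the following holds.
\begin{enumerate}[(A)]
\item $|X_j|\le e^{-NT}$ on the segment $y=-\pi$, $|x|\le\lambda T$, for every $j\in J$.
\item $J$ splits into at most $q$ classes, and $\theta_i-\theta_j=O(e^{-aT})$ whenever $i,j$ lie in the same class. Moreover, no shift of $\F$ on $D(0;200L)$ has an exponentially small displacement $Z$ with $|Z(0)|\ge e^{-O(T)}$ and $Z/Z(0)\to1$.
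\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that (A) fails for the index $j$, and let $Y$ be the displacement of the shift
\[
\chi(\zeta):=\psi_j^{-1}\big(\psi_j(\zeta+2\pi i)-2\pi i\big).
\]
For $|x|\le\frac92\lambda T$ and $|y|\le500L$ we have $Y=X_j(1+\mathbf{e})$ and $|Y|\le e^{-\eta T/2}$. Lemma~\ref{Comm}, applied to $\psi_j$ and $\zeta\mapsto\zeta+2\pi i$, gives
\begin{equation}
\label{NotConst}
\sup_{D(x_0;7L)}|Y|\ge\tfrac32|Y(x_0)|\qquad\mbox{for real $x_0$ with }|x_0|\le4\lambda T .
\end{equation}
Put $\kappa:=Y'/Y$. In Steps 1--4 all constants and rates depend only on $\eta,\lambda,N$.

\medskip
\noindent\textit{Step 1: $\kappa$ is almost periodic.} For an integer $n$ let $S_n:=-\ln\sup_{D(n;10)}|Y|$, so that $S_n\ge\eta T/2$. By the three-circles theorem, $|Y|\le e^{-a_0S_n}$ in $D(n;210L)$, with an absolute $a_0>0$. The function $Y(\zeta+2\pi i)$ is also the displacement of a shift. We apply Lemma~\ref{PJ} to these two displacements, with center $n$ and $\varrho=50L$. For $|x|\le4\lambda T$ and $|y|\le99L$ we obtain
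\begin{equation}
\label{AlmostPer}
\kappa(\zeta+2\pi i)-\kappa(\zeta)=\mathbf{e},\qquad \sin\arg\frac{Y(\zeta+2\pi i)}{Y(\zeta)}=\mathbf{e}
\end{equation}
outside a union $\mathcal{E}$ of disks whose radii have sum $\sum O(S_n^{-2})=O(1/T)$. We add to $\mathcal{E}$ its boundedly many relevant translates by multiples of $2\pi i$.

\medskip
\noindent\textit{Step 2: $Y$ has few zeros.} Choose a line $y=y_0\in[-4,0]$ missing $\mathcal{E}$, and put
\[
I(x):=\frac1{2\pi}\int_{y_0}^{y_0+2\pi}\ln|Y(x+iy)|\,dy .
\]
Then $I'(x)$ is the real part of the mean of $\kappa$ over the same segment. By \eqref{AlmostPer} and the residue theorem, $I'(x_2)-I'(x_1)$ equals, up to $\mathbf{e}$, the number of zeros of $Y$ in $[x_1,x_2]\times[y_0,y_0+2\pi]$. So $I$ and $I'$ differ by $o(1)$ from a convex function and its derivative.

By \eqref{PJformula}, $-O(S_n)\le I(x)\le-a_0S_n$ for $|x-n|\le1$. Since (A) fails, $S_n\le NT+1$ for some $|n|\le\lambda T+1$. Thus $I$ is negative on $[-4\lambda T,4\lambda T]$ and is $O(T)$ at this $n$. Convexity gives $I=O(T)$ and $I'=O(1)$ for $|x|\le3\lambda T$. In this range, therefore, $S_n=O(T)$, and $Y$ has $O(1)$ zeros with $y_0\le y\le y_0+2\pi$.

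\medskip
\noindent\textit{Step 3: $Y$ is almost an exponential on a long stretch.} Apply Step 2 with one $y_0\in[-4,-3]$ and with one $y_0\in[-1,0]$. We find $a_1>0$ and an interval $|x-x_0|\le3a_1T$ inside $[-3\lambda T,3\lambda T]$, over which neither strip contains a zero of $Y$. Choose $\Lambda\in[2a_1T,3a_1T]$ so that the lines $x=x_0\pm\Lambda$ miss $\mathcal{E}$. On these lines $\kappa=O(T^4)$. Lemma~\ref{Laurent}, applied in the two overlapping strips, gives a constant $\nu=O(T^4)$ such that
\begin{equation}
\label{Expo}
\kappa(\zeta)=\nu+\mathbf{e}\qquad\mbox{for }|x-x_0|\le a_1T
\end{equation}
and $-2.5\le y\le4.5$. By \eqref{AlmostPer}, this extends to $|y|\le90L$ outside $\mathcal{E}$. The residue theorem shows that $Y$ has no zeros in the small components of $\mathcal{E}$ in this region, so the estimate extends to them by the maximum principle.

Now $\re\nu=I'(x_0)+\mathbf{e}=O(1)$. By the second part of \eqref{AlmostPer}, $\re\nu$ is exponentially close to $\frac12\Z$. Suppose that $\re\nu\to0$. Then $\arg Y=x\im\nu+\mathrm{const}+o(1)$ on the stretch. The displacement of $\chi^{-1}$ is $-Y(1+o(1))$. Lemma~\ref{MaxMod}, applied to $\chi$ and $\chi^{-1}$, shows that $\cos\arg Y\to0$ uniformly along the stretch. Hence $\im\nu\to0$, and \eqref{Expo} contradicts \eqref{NotConst}. Therefore $\frac13\le|\re\nu|\le O(1)$.

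\medskip
\noindent\textit{Step 4: the classes.} Let $l\in J$. Near $x_0$, the shift $\psi_l^{-1}\circ\chi\circ\psi_l$ has displacement
\[
Y(\psi_l(\zeta))(1+\mathbf{e})=e^{i\theta_l\nu}Y(\zeta)(1+\mathbf{e}).
\]
Comparing it with $\chi$ by Lemma~\ref{Parallel}, we get $\sin(\theta_l\re\nu)=\mathbf{e}$. So each $\theta_l$ is exponentially close to one of boundedly many multiples of $\pi/\re\nu$. This is the first assertion of (B).

\medskip
\noindent\textit{Step 5: the last assertion.} Suppose that $Z$ exists. Since $S_0=O(T)$, Lemma~\ref{PJ} applies to $Y$ and $Z$, with $S$ a constant multiple of $T$. It gives $\kappa\to0$ in $D(0;100L)$ outside disks whose radii have sum $o(1)$. As in Step 3, $\kappa\to0$ on all of $D(0;90L)$, contrary to \eqref{NotConst}.
\end{proof}

\begin{corollary}
\label{Rank}
For each $N\ge2$ there is a number $d$, depending only on $\eta,\lambda,N$ and not on $J$, such that the following holds along a subsequence. For all $\zeta_1\in D(0;\frac12)$ outside a set of area $o(1)$, the functions $\Phi_j:=e^{\psi_j-\zeta}$, $j\in J$, lie within $O(e^{-(N-1)T})$ of one space of holomorphic functions on $D(\zeta_1;T^{-6})$ of dimension at most $d$.
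\end{corollary}
\begin{proof}
In case (A), Lemma~\ref{Laurent} shows that we may take the span of the functions $e^{n\zeta}$ with $|n|\le N/\lambda$.

In case (B) it suffices to treat one class. Fix $l$ in it and put $\chi_j:=\psi_l^{-1}\circ\psi_j$ for $j$ in the class. These shifts have exponentially small displacements, with a rate depending only on $\eta,\lambda,N$. If all the displacements are at most $e^{-NT}$ on $D(0;1)$, we take the span of $\Phi_l$.

Otherwise Lemma~\ref{PJ} (i) shows that Lemma~\ref{Flow} applies, with $\rho=T^{-5}$, for $\zeta_1$ outside a set of area $o(1)$. Let $G(w)$ be $e^{\psi_l}$ written in the coordinate $w$. Then
\[
\Phi_j=e^{-\zeta}G(w+b_j)+O(e^{-NT}).
\]
The $b_j$ are exponentially small. By Taylor's formula we may take the span of $e^{-\zeta}G^{(n)}(w)$, $0\le n\le n_0$, where $n_0$ depends only on $N$ and the rate.
\end{proof}

\section{Existence of Long Rectangles}
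\label{sec:Rect}

We use the following facts \cite[Theorems 3.2.12 and 3.2.13]{Hormander}. A sequence of subharmonic functions on a domain that is locally bounded above has a subsequence which either tends to $-\infty$ locally uniformly, or converges in $L^1_{\mathrm{loc}}$ to a subharmonic function. In the second case the gradients also converge in $L^1_{\mathrm{loc}}$. Moreover, on each compact set the upper limit of the maxima is at most the maximum of the limit (Hartogs' lemma). We also use that the gradient of a function in $W^{1,1}_{\mathrm{loc}}$ vanishes almost everywhere on each of its level sets.

\subsection{Choice of a disk}

Let $g_0,\ldots,g_K$ be entire functions, where $g_0$ has order at least $1$, possibly infinite. Put
\[
U:=\ln\max\{1,|g_0|,\ldots,|g_K|\},\qquad \T(r):=\frac1{2\pi}\int_0^{2\pi}U(re^{i\theta})\,d\theta .
\]

\begin{lemma}
\label{Box}
Let $P\not\equiv0$ be a polynomial of degree at most $m$ in the $g_j$ and their derivatives, with constant coefficients. There are sequences $r\to\infty$ and $T\to\infty$, and maps $A(z)=e^{i\theta}(r+\delta z)$ with $0<\delta\le r$ and $\ln\delta=o(T)$, such that
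\begin{gather*}
\T(r)\le C_0T,\qquad U\circ A\le C_0T\ \mbox{ on }D(0;5),\\
\int_{D(0;2)}|\nabla(U\circ A)|=T,\qquad \ln|P(A(0))|\ge-C_0mT .
\end{gather*}
Here $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
For large $n$ define $r_n$ by $\T(r_n)=(\frac32)^n$, and let $\ell_n:=\ln(r_{n+1}/r_n)$. Then $\sum\ell_n=\infty$. The convexity of $\T$ in $\ln r$ gives $\ell_{n+1}\le\frac32\ell_n$, and the assumption on the order gives $\ell_n\le\ln2$ infinitely often. We claim that there are arbitrarily large $n$ with
\[
n^{-2}\le\ell_n\le\ln2\qquad\mbox{and}\qquad\ell_{n+i}\ge\ell_n/2\quad\mbox{for }1\le i\le40 .
\]
If not, start from a large $n$ with $\ell_n\le\ln2$. Move from $n$ to $n+1$ if $\ell_n<n^{-2}$, and otherwise to some $n+i$ with $i\le40$ and $\ell_{n+i}<\ell_n/2$. The sum of the $\ell_n$ over the indices visited is finite. Since $\ell_{n+1}\le\frac32\ell_n$, so is the full sum, a contradiction.

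For such $n$ put $r:=r_n$ and $\delta:=r_{n+1}-r_n$. Then $r/n^2\le\delta\le r$ and $r+10\delta\le re^{20\ell_n}\le r_{n+40}$. Thus
\[
\T(r+\delta)=\tfrac32\T(r),\qquad \T(r+10\delta)\le(\tfrac32)^{40}\T(r),\qquad\ln\delta=o(\T(r)).
\]
Let $\alpha(\theta):=\int_{D(0;2)}|\nabla(U\circ A)|$ and $\gamma(\theta):=\int_{D(0;10)}U\circ A$. The mean of $U(A(z))$ over $\theta$ is $\T(|r+\delta z|)$. Integrating along the horizontal segments of the square $[-1,1]^2$, we see that the mean of $\alpha$ is at least $\T(r)$. The mean of $\gamma$ is at most $C\T(r)$, where $C$ denotes absolute constants.

By subharmonicity, $U\circ A\le\gamma(\theta)$ on $D(0;5)$. Cauchy's estimate gives $\ln^+|P(re^{i\theta})|\le m\gamma(\theta)+o(\T(r))$. By Jensen's formula, the mean of $\ln^+|1/P(re^{i\theta})|$ is then at most $Cm\T(r)$. So for some $\theta$,
\[
\T(r)+\gamma(\theta)+\frac1m\ln^+\frac1{|P(re^{i\theta})|}\le C_0\,\alpha(\theta),
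\]
and we take $T:=\alpha(\theta)$.
\end{proof}

\begin{lemma}
\label{Typical}
Let $H$ be a sequence of holomorphic functions on a domain such that $T^{-1}\ln|H|\to p$ in $L^1_{\mathrm{loc}}$. Along a subsequence, for almost every $z$,
\[
\frac{\ln|H(z)|}T\to p(z)\qquad\mbox{and}\qquad\frac{H(z+t/T)}{H(z)}\to e^{2\partial p(z)t}\quad\mbox{locally uniformly in }t\in\C .
\]
\end{lemma}
\begin{proof}
We have $H'/(TH)\to2\partial p$ in $L^1_{\mathrm{loc}}$. Translation is continuous in $L^1$, so $(H'/(TH))(z+t/T)\to2\partial p(z)$ in $L^1_{\mathrm{loc}}$ of the pair $(z,t)$. A compact set contains $O(T)$ zeros of $H$, so the points within distance $O(1/T)$ of a zero fill an area $O(1/T)$. At the other points $z$ the function of $t$ is holomorphic, and $L^1$ convergence implies locally uniform convergence. A diagonal subsequence completes the proof.
\end{proof}

We call such points $z$ \textit{typical} for $H$.

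\subsection{Lifting the rectangle}

\begin{proposition}
\label{Rect}
There are absolute constants $\beta,\eta,\lambda>0$ with the following property. In the situation of Lemma~\ref{Box}, suppose that $f\circ g_0=\cdots=f\circ g_K$ for a non-constant entire $f$, and put $G_j:=g_j\circ A$. Then there are $J\subset\{1,\ldots,K\}$ with $|J|\ge\beta K$ and a set $E\subset D(0;3)$ of area at least $\beta$ such that, for each $z\in E$, along a subsequence there is a holomorphic map $\omega:Q\to D(0;3)$ with these properties:
\begin{enumerate}[(i)]
\item $\omega(0)=z$, $G_0(\omega(\zeta))=Re^\zeta$ where $R=G_0(z)$, and $T\omega'$ tends locally uniformly to a non-zero constant;
\item for every $j\le K$, the function $\Phi_j:=(G_j/G_0)\circ\omega$ satisfies $|\Phi_j|\to1$ locally uniformly;
\item for $j\in J$, a branch $\psi_j$ of $\zeta+\ln\Phi_j$ is a shift of $f(Re^\zeta)$ on $Q$ satisfying \eqref{NearRot}.
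\end{enumerate}
\end{proposition}
\begin{proof}
Let $W_j:=G_0G_j'-G_0'G_j$. Let $u_j$ and $p_j$ be the limits of $T^{-1}\ln|G_j|$ and $T^{-1}\ln|W_j|$, possibly $\equiv-\infty$. The limit of $T^{-1}U\circ A$ is $u=\max\{0,u_0,\ldots,u_K\}$. By Lemma~\ref{Box}, Cauchy's estimate and Hartogs' lemma,
\begin{equation}
\label{Adm1}
0\le u\le C_0,\qquad\int_{D(0;2)}|\nabla u|=1,\qquad p_j\le2u .
\end{equation}

\medskip
\noindent\textit{Step 1: typical points.} At almost every point $z$ of $\Sigma:=\{\nabla u\ne0\}$, some $u_l$ satisfies $u_l(z)=u(z)$ and $\nabla u_l(z)\ne0$. By Lemma~\ref{Typical}, $G_l$ maps a disk $D(z;O(1/T))$ over the whole circle of radius $|G_l(z)|$ about $0$. By Lemma~\ref{MaxMod}, each $|G_j|$ is at least $|G_l(z)|$ somewhere in that disk, and Hartogs' lemma gives $u_j(z)\ge u(z)$. Hence $u_j=u$ and $\nabla u_j=\nabla u$ almost everywhere on $\Sigma$, for every $j$.

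At almost every $z\in\Sigma$, therefore, the map $\omega$ in (i) exists on any given disk, and $\Phi_j/\Phi_j(0)\to1$. Lemma~\ref{MaxMod}, applied to $G_0$ and to $G_j$, gives (ii). So $\psi_j=\zeta+i\theta_j+o(1)$ locally uniformly, where $\theta_j=\arg\Phi_j(0)\in[-\pi,\pi]$. Applying Lemma~\ref{MaxMod} to $\psi_j$ and $\psi_j^{-1}$, we see that
\begin{equation}
\label{Nodal}
\re(\psi_j(\zeta)-\zeta)\mbox{ has a zero in any given disk of radius }10 .
\end{equation}

\medskip
\noindent\textit{Step 2: a gradient inequality.} Let $p_j\not\equiv-\infty$. We have $\psi_j'-1=(W_j/(G_jG_0'))\circ\omega$. So at almost every $z\in\Sigma$,
\[
\frac{\psi_j'(\zeta)-1}{\psi_j'(0)-1}\to e^{\sigma\zeta},\qquad\mbox{where }\sigma=\frac{\partial(p_j-2u)(z)}{\partial u(z)} .
\]
If $|\sigma|<10^{-3}$, then on $D(0;40)$ the gradient of $\re(\psi_j-\zeta)/|\psi_j'(0)-1|$ stays within $\frac1{10}$ of a unit vector $v$. This function cannot vanish both in $D(30v;10)$ and in $D(-30v;10)$, contrary to \eqref{Nodal}. Hence
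\begin{equation}
\label{Adm2}
p_j\equiv-\infty,\qquad\mbox{or}\qquad|\nabla(p_j-2u)|\ge10^{-3}|\nabla u|\ \mbox{ almost everywhere}.
\end{equation}

\medskip
\noindent\textit{Step 3: compactness.} The pairs $(u,p)$ of subharmonic functions on $D(0;5)$ satisfying \eqref{Adm1} and \eqref{Adm2} form a compact set, which does not depend on $K$. For each such pair, $p<2u$ almost everywhere on $\{\nabla u\ne0\}$, because $\nabla(p-2u)=0$ almost everywhere on $\{p=2u\}$. Taking a density point and using the upper semicontinuity of $p$, we find $z_0\in D(0;2)$, $s<\frac13$, $\ell\in\mathbb{R}$ and $\eta>0$ such that
\begin{gather*}
\max_{|z-z_0|\le3s}p<2\ell-4\eta,\\
E_0:=\{z\in D(z_0;s):u>\ell,\ |\nabla u|>\eta\}\ \mbox{ has area greater than }\eta .
\end{gather*}
These conditions persist in a neighborhood of $(u,p)$. So finitely many choices of $(z_0,s,\ell)$, with one absolute $\eta$, serve for all pairs. For an absolute $\beta\in(0,\eta/3)$, one choice serves for $(u,p_j)$ for all $j$ in a set $J$ with $|J|\ge\beta K$.

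\medskip
\noindent\textit{Step 4: continuation of $\omega$.} In $D(0;4)$ we have $|G_0|,|G_0'|\le e^{C_0T}$, and both are at least $1$ at a typical point of $E_0$. By the Poisson-Jensen formula there is a disk $D'=D(z_0;s')$ with $2s\le s'\le3s$, in which $G_0'$ has at most $CT$ zeros, and such that
\[
\int_{\partial D'}\Big(\Big|\frac{G_0'}{G_0}\Big|+\Big|\frac{G_0''}{G_0'}\Big|\Big)|dz|\le CT .
\]
Here $C$ denotes absolute constants. So the image $\Gamma$ of $\partial D'$ under a branch of $\ln G_0$ has length and total absolute curvature at most $CT$.

Put $B:=1000L+1$, and let $\Omega_\tau$ be the open $B$-neighborhood of $[-\tau,\tau]$. By Step 1, for $z\in E_0$ outside a set of area $o(1)$ we have $|G_0'(z)/G_0(z)|\ge\eta T/2$, and $\omega$ maps $D(0;2B)$ into $D'$. Call such a point $z$ \textit{blocked} if $\omega$ does not continue to a holomorphic map $\Omega_{5\lambda T}\to D'$. In that case take the largest $\tau$ for which $\omega:\Omega_\tau\to D'$ exists. Since $G_0$ is holomorphic on $\overline{D'}$, the map $\omega$ extends continuously to $\overline{\Omega_\tau}$. Some point of the two semicircles in $\partial\Omega_\tau$ is then mapped to a zero of $G_0'$ or to $\partial D'$. We measure the blocked points by the area element $|G_0'/G_0|^2\,dx\,dy$, that is, by their area in the coordinate $\ln G_0$, counted with multiplicity.

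If the obstacle is a zero of $G_0'$ of order $k$, then $z$ is the endpoint of one of the $k+1$ lifts, starting at that zero, of a segment whose vector lies in $\overline{\Omega_{5\lambda T}}$. These points have measure at most $C\lambda T^2$ altogether.

If the obstacle is on $\partial D'$, then in the coordinate $\ln G_0$ the semicircle is tangent to $\Gamma$ at some point $\xi$. So $\ln G_0(z)=\xi+B\mathbf{n}(\xi)\pm\tau$, where $\mathbf{n}$ is the inner unit normal, and $z$ is determined by $(\xi,\pm\tau)$. The curve $\xi+B\mathbf{n}(\xi)$ has length at most $CT$. By the area formula, these points also have measure at most $C\lambda T^2$.

Hence the blocked points have Euclidean area at most $C\lambda/\eta^2$. We fix an absolute $\lambda\le\eta/20$ for which this is less than $\eta/2$. The set $E$ of typical points of $E_0$ at which $\omega$ continues to $\Omega_{5\lambda T}$ for infinitely many $T$ then has area at least $\eta/2$.

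For $z\in E$ we have $|R|\ge e^{\ell T}$, and $|\omega'|\le1$ on $Q$ by Cauchy's estimate. So for $j\in J$,
\[
|\Phi_j'|=\frac{|W_j\circ\omega|\,|\omega'|}{|Re^\zeta|^2}\le e^{(2\ell-3\eta)T-2\ell T+10\lambda T}\le e^{-2\eta T}\qquad\mbox{on }Q.
\]
Together with (ii) and \eqref{Nodal}, this gives \eqref{NearRot}.
\end{proof}

\section{Proofs of Main Results}
\label{sec:Proofs}

\subsection{Proof of Theorem~\ref{Span}}

Suppose that $g_0,\ldots,g_K$ are linearly independent. Replacing each $g_j$ by $g_j\circ\exp$, we may assume that $g_0$ has order at least $1$. We apply Lemma~\ref{Box} to their Wronskian, with $m=K+1$.

Let $W$ be the Wronskian of $G_0,\ldots,G_K$, and let $v$ be the limit of $T^{-1}\ln|W|$. Since $\ln\delta=o(T)$, we have $v\le C_0(K+1)$ and $v(0)\ge-C_0(K+1)$. By subharmonicity,
\begin{equation}
\label{Lower}
\int_{D(0;3)}\big(C_0(K+1)-v\big)\le18\pi C_0(K+1).
\end{equation}

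Take $J$ and $E$ from Proposition~\ref{Rect}, and let $z\in E$ be typical for $W$. Let $\widetilde W$ be the Wronskian of $\Phi_0,\ldots,\Phi_K$ with respect to $\zeta$. Then
\[
W(z)=R^{K+1}\omega'(0)^{-K(K+1)/2}\,\widetilde W(0).
\]
The entries of $\widetilde W$ are bounded in $D(0;1)$. Let $N\ge2$, and let $d$ and $\zeta_1$ be as in Corollary~\ref{Rank}. By Cauchy's estimate, the columns indexed by $J$ differ at $\zeta_1$ from a matrix of rank at most $d$ by $e^{-(N-1)T+o(T)}$. If $\beta K>d$, it follows that
\[
\ln|\widetilde W(\zeta_1)|\le-(N-1)(\beta K-d)T+o(T).
\]
By the sub-mean value inequality the same bound holds at $0$. Hence
\[
C_0(K+1)-v\ge(N-1)(\beta K-d)\qquad\mbox{almost everywhere on }E,
\]
and \eqref{Lower} gives $\beta(N-1)(\beta K-d)\le18\pi C_0(K+1)$. We fix an absolute $N$ with $\beta^2(N-1)>18\pi C_0$. Then $d$ is absolute too, and the last inequality bounds $K$ by an absolute constant. \qed

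\subsection{A lemma on translates}

From now on $g_n(z):=g(z+n)$, and $V$ is the linear span of $1$ and all $g_n$, $n\in\Z$. Theorem~\ref{Span} alone does not exclude functions such as $g(z)=z^2+\sin2\pi z$. The next lemma does.

\begin{lemma}
\label{Poly}
Let $f,g$ be non-constant entire functions such that $f\circ g$ has period $1$. Suppose that $V$ contains the identity function, and that there is a number $n_0$ such that $1$ and the $g_n$ for any $n_0$ distinct indices $n$ span $V$. Then $g$ is a polynomial.
\end{lemma}
\begin{proof}
Suppose that $g$ is transcendental. The $g_n$ are distinct, since $V$ contains a non-periodic function. Put $N:=C_0+2$, let $q$ be as in Proposition~\ref{Dichotomy}, and choose $K$ with $\beta K\ge q(n_0+3)$. We apply Lemma~\ref{Box} and Proposition~\ref{Rect} to the functions $g_j\circ\exp$, $0\le j\le K$, taking for $P$ the product of their differences. None of the functions $T^{-1}\ln|G_j-G_l|$, $j\neq l$, then tends to $-\infty$. Fix $z\in E$ typical for all these differences.

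The variable of $g$ corresponds to $\mathbf{z}(\zeta):=\exp A(\omega(\zeta))$. Since $g$ is transcendental, $\T(r)/r\to\infty$, so $\delta\le r=o(T)$. With $\tau:=\mathbf{z}'(0)$ we therefore have
\begin{equation}
\label{zLinear}
\ln|\tau|=o(T)\qquad\mbox{and}\qquad\frac{\mathbf{z}(\zeta)-\mathbf{z}(0)}\tau\to\zeta\quad\mbox{locally uniformly}.
\end{equation}
By hypothesis, for any $J'\subset J$ with $|J'|\ge n_0$ there are constants independent of $T$ such that
\begin{equation}
\label{zSpan}
\mathbf{z}=a_*+\sum_{j\in J'}a_jRe^{\psi_j}.
\end{equation}
Also $|R|\le e^{C_0T}$. In case (A) of Proposition~\ref{Dichotomy}, \eqref{zSpan} gives $\mathbf{z}(\pi i)-\mathbf{z}(-\pi i)=O(e^{-2T})$, contrary to \eqref{zLinear}.

In case (B), let $J'$ be a class with $k\ge n_0+3$ elements. Since $\dim V\le n_0+1$, there are constants $c_j$, not all zero, with
\begin{equation}
\label{Relation}
\sum_{j\in J'}c_jg_j=0\qquad\mbox{and}\qquad\sum_{j\in J'}c_j=0 .
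\end{equation}
Fix $l\in J'$ and put $\chi_j:=\psi_l^{-1}\circ\psi_j$ for $j\in J'$. Locally uniformly,
\[
\chi_j-\chi_{j'}=(1+o(1))\,\frac{G_j-G_{j'}}{G_l}\circ\omega .
\]
Since $z$ is typical, $|\chi_j(0)-\chi_{j'}(0)|\ge e^{-O(T)}$ for $j\ne j'$. For the same reason, the displacement $Y$ of any one $\chi_j$ with $j\ne l$ satisfies $Y/Y(0)\to e^{\sigma\zeta}$ for some $\sigma\in\C$. The last assertion of (B) shows that $\sigma\ne0$.

We apply Lemma~\ref{Flow} with $\zeta_1=0$, a small fixed $\rho$ and a large $M$. Its coordinate $w$ tends to $(1-e^{-\sigma\zeta})/\sigma$. Let $G(w)$ be $e^{\psi_l}$, and let $H(w)$ be $(\mathbf{z}-\mathbf{z}(0))/\tau$, both written in this coordinate. Near $w=0$ we have
\[
e^{\psi_j}=G(w+b_j)+O(e^{-MT}),\qquad H(w)\to H_0(w):=-\frac1\sigma\ln(1-\sigma w).
\]
By \eqref{Relation}, $\sum c_jG(w+b_j)=O(e^{-MT})$. Translations of $w$ commute, so \eqref{zSpan} and $\sum c_j=0$ give
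\begin{equation}
\label{Conv}
\sum_{j\in J'}c_jH(w+b_j)=O\big(e^{(C_0+1-M)T}\big).
\end{equation}

Put $\mu_n:=\sum c_jb_j^n$ and $\mu:=\max_{0\le n<k}|\mu_n|$. The $b_j$ are separated by $e^{-O(T)}$, so the Vandermonde determinant gives $\mu\ge e^{-C_1T}$, with $C_1$ independent of $M$. We take $M>C_0+C_1+1$. Now replace $t\mapsto H(w+t)$ by its interpolation polynomial at the $k$ nodes $b_j$. As the nodes tend to $0$, the coefficients of this polynomial tend to the Taylor coefficients of $H_0$ at $w$. Hence the left-hand side of \eqref{Conv} is
\[
\sum_{n=0}^{k-1}\mu_n\Big(\frac{H_0^{(n)}(w)}{n!}+o(1)\Big).
\]
Dividing by $\mu$ and passing to the limit, we find that $H_0,H_0',\ldots,H_0^{(k-1)}$ are linearly dependent. This is false, as their singularities at $1/\sigma$ show.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

The converse is immediate, so suppose that $f\circ g_n=F$ for all $n\in\Z$. By Theorem~\ref{Span}, the $g_n$ satisfy a linear recurrence with constant coefficients, so $V$ is finite-dimensional. Translation by $1$ is a linear automorphism of $V$. After replacing the period $1$ by a multiple, rescaling $z$ and redefining $V$ accordingly, we may assume that no quotient of two distinct eigenvalues of this automorphism is a root of unity.

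By Schmidt's theorem \cite{Schmidt}, a non-zero linear recurrence sequence whose characteristic roots have this property vanishes at a number of integers that is bounded in terms of its order. We apply this to $n\mapsto\mathcal{L}(g_n)$, where $\mathcal{L}\ne0$ is any linear functional on $V$ with $\mathcal{L}(1)=0$. It follows that there is a number $n_0$ such that
\begin{equation}
\label{Spanning}
\mbox{$1$ and the $g_n$ for any $n_0$ distinct indices $n$ span $V$.}
\end{equation}

Fix a norm on $V$. Along a sequence $n\to\infty$, the functions
\[
h_n:=\frac{g_n-g_n(0)}{\|g_n-g_n(0)\|}
\]
converge to a non-constant $h\in V$. We claim that $h(z_1)=h(z_2)$ implies $\phi(z_1)=\phi(z_2)$ for all $\phi\in V$. By Hurwitz's theorem there are points $t_n\to z_2$ with $g_n(t_n)=g_n(z_1)$. Then $F(t_n)=F(z_1)$. Since $F$ is non-constant, $t_n=z_2$ for large $n$. Thus $g_n(z_1)=g_n(z_2)$ for infinitely many $n$, and the claim follows from \eqref{Spanning}.

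So every element of $V$ has the form $\alpha\circ h$, with $\alpha$ holomorphic on $\Omega:=h(\C)$, and $\Omega$ is the plane or a punctured plane. In particular $g=\alpha\circ h$. Applying the same to $h(z\pm1)$, we get $h(z+1)=\Psi(h(z))$ for an automorphism $\Psi$ of $\Omega$, and then $f\circ\alpha\circ\Psi=f\circ\alpha$.

If $\Psi$ has finite order, we are in case (i). An automorphism of $\Omega$ of infinite order is either a translation of $\C$ or a map $w\mapsto w_0+\xi(w-w_0)$, where $\xi$ is not a root of unity. The second possibility is excluded by the Laurent expansion of $f\circ\alpha$ at $w_0$. So $\Omega=\C$, $\Psi(w)=w+c$ with $c\ne0$, and $f\circ\alpha$ has period $c$.

Since $h\in V$ and \eqref{Spanning} holds, the function $w\mapsto\alpha(cw)$ satisfies the hypotheses of Lemma~\ref{Poly}. Hence $\alpha$ is a polynomial. A non-constant entire function of a polynomial of degree at least three is never periodic \cite{RR}, \cite{Baker}, so $\deg\alpha\le2$. After an affine change of $h$, we have $\alpha(w)=w$ or $\alpha(w)=w^2+b$. These are the cases (ii) and (iii). \qed

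\subsection{Proof of Corollary~\ref{Iterates}}

We may assume that $f$ is non-constant. Let $n$ be the least positive integer such that the $n$-th iterate $f^{\circ n}$ is periodic, and suppose that $n\ge2$. After rescaling the variable, Theorem~\ref{Main} applies to $f$ and $g:=f^{\circ(n-1)}$. Cases (i) and (ii) contradict the choice of $n$. So $g=h^2+b$, where $h(z+\tau)=h(z)+c$ with $\tau c\ne0$, and $f(w^2+b)$ has period $c$.

Then $g(w^2+b)$ has period $c$, so $H(w):=h(w^2+b)$ has period $2c$. Let $w_k:=2ck$, and let $w_k'$ be the square root of $w_k^2+\tau$ nearest to $w_k$. As $k\to\infty$ we have $w_k'-w_k\to0$, and so
\[
c=H(w_k')-H(w_k)=H(w_k'-w_k)-H(0)\to0,
\]
a contradiction. \qed

\section{Discussion}

In case (iii) of Theorem~\ref{Main} we have $g(z+m)-b=(\sqrt{g(z)-b}+c)^2$, which is the double Wilson shift $x\mapsto x^{++}$ of \cite{CC}. Thus the ordinary difference operator and the Wilson operator account for every periodic composition of entire functions whose inner factor is not periodic.

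Two questions remain. First, the constant in Theorem~\ref{Span} comes from compactness arguments, and we have no numerical value for it. The functions $(h+nc)^2$ span a space of dimension three, and it would be interesting to know the largest possible dimension. Second, our proof uses the maximum principle for $f$. For meromorphic $f$, Lemma~\ref{Parallel} fails because of the elliptic functions, which also provide further periodic compositions \cite{FG}. We have not treated that case.

\end{document}
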